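\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\tail}{\operatorname{Tail}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title[Harnack's inequality for parabolic nonlocal equations]{Harnack's inequality for parabolic nonlocal equations: degenerate ellipticity and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Harnack inequality for global solutions of parabolic nonlocal equations whose ellipticity bounds are only integrable in time. The lower bound may vanish, and the constant is an explicit function of the time integrals of the two bounds. In the uniformly elliptic case it follows that the best constant in Str\"omqvist's Harnack inequality is of order $\Lambda^{2+n/s}$. For local solutions we find the optimal dependence on the ellipticity, the radius and both times.
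\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with Harnack's inequality for weak solutions of
\begin{equation}\label{eq}
\partial_tu+\L u=0,\qquad \L u(x,t)=\text{P.V.}\int_{\R^n}(u(x,t)-u(y,t))K(x,y,t)\,dy,
\end{equation}
for $0<t<T$. Here $n\ge1$, and $K$ is measurable and symmetric in $x,y$. For some $s\in(0,1)$ it satisfies
\begin{equation}\label{ell}
\frac{\lambda(t)}{|x-y|^{n+2s}}\le K(x,y,t)\le\frac{\Lambda(t)}{|x-y|^{n+2s}},
\end{equation}
where $0\le\lambda\le\Lambda$ and $0<\Lambda\in L^1(0,T)$. Str\"omqvist \cite{St} proved a Harnack inequality for solutions in all of $\R^n$ when $\lambda$ and $\Lambda$ are positive constants. We show that this hypothesis can be dropped, and we determine how large the Harnack constant is when it holds.

\subsection{Notation}
We set
\begin{gather*}
a(t)=\int_0^t\lambda,\qquad A(t)=\int_0^t\Lambda,\\
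k(x,y)=|x-y|^{-n-2s},\qquad w(x)=(1+|x|)^{-n-2s}.
\end{gather*}
The operator with kernel $k$ is called $\D$. It is a multiple of $(-\Delta)^s$. If $\lambda$ and $\Lambda$ are positive constants, we speak of the \emph{uniformly elliptic case} and write $\kappa=\Lambda/\lambda$. As in \cite{St}, $U^-(x_0,t_0,r)=B_r(x_0)\times(t_0-r^{2s},t_0)$ and
\[
\tail(v;x_0,R,t_1,t_2)=\frac{R^{2s}}{t_2-t_1}\int_{t_1}^{t_2}\int_{\R^n\setminus B_R(x_0)}\frac{|v(y,t)|}{|y-x_0|^{n+2s}}\,dy\,dt.
\]
We write $u(t)=u(\cdot,t)$ and $u_\pm=\max\{\pm u,0\}$. Suprema and infima in space are essential ones. Unless we say otherwise, $c$ and $C$ are positive constants that depend \emph{only on $n$ and $s$}.

\subsection{Main results and overview of related literature}
A solution in all of $\R^n$ is called global; see Definition \ref{def}. In our first theorem $u$ may change sign, and the two times may come in either order.

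\begin{theorem}[Harnack inequality]\label{T1}
Let $u$ be a global solution of \eqref{eq}. Let $r>0$, and let $t,t'\in(0,T]$ satisfy $a(t)>0$ and $a(t')>0$. Set
\[
\rho^{2s}=r^{2s}+A(\max\{t,t'\}),\qquad H=\frac{\rho^{n+2s}}{a(t)^{\frac n{2s}}\,a(t')}.
\]
Then
\[
\sup_{B_r(x_0)}u(t)\le CH\left(\inf_{B_r(x_0)}u(t')+\frac{\rho^{n+2s}}{a(t')^{\frac n{2s}}}\int_{\R^n}\frac{u_-(y,0)\,dy}{(\rho+|y-x_0|)^{n+2s}}\right).
\]
\end{theorem}

Thus the equation may be completely degenerate for most of the time, and in particular near $t$ and $t'$. The conditions on $a$ cannot be omitted, since $K=0$ is admissible where $\lambda=0$. In the setting of \cite[Theorem 1.1]{St} we obtain the following.

\begin{theorem}\label{T2}
Assume \eqref{ell} with a constant $\Lambda\ge1$ and $\lambda=\Lambda^{-1}$. Let $0<r<R/2$ and $r^{2s}<t_0\le t_1\le\min\{T,t_0+2r^{2s}\}$. If $u$ is a global solution and $u\ge0$ in $B_R(x_0)\times(t_0-r^{2s},t_1)$, then
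\begin{align*}
\sup_{U^-(x_0,t_0,r/2)}u\le C\Lambda^{2+\frac ns}\Big(&\inf_{U^-(x_0,t_1,r/2)}u\\
&+\Lambda^{1+\frac ns}\Big(\frac rR\Big)^{2s}\tail(u_-;x_0,R,t_0-r^{2s},t_1)\Big).
\end{align*}
\end{theorem}

Theorem \ref{T1} is false for local solutions, see Remark \ref{fail}. In the uniformly elliptic case they satisfy the next estimate.

\begin{theorem}[Harnack inequality for local solutions]\label{T3}
In the uniformly elliptic case, let $u$ be a solution in $B_{4r}(x_0)\times(0,T)$. Suppose that $u\ge0$ in $B_R(x_0)\times(0,T)$, where $R\ge4r$. For $0<t\le t'<T$ set
\[
H_{\rm loc}=\Big(\kappa+\frac{r^{2s}}{\lambda t}\Big)^{\frac n{2s}}\Big(\kappa+\frac{r^{2s}}{\lambda t'}\Big).
\]
Then
\[
\sup_{B_r(x_0)}u(t)\le CH_{\rm loc}\,e^{C\Lambda(t'-t)/r^{2s}}\left(\inf_{B_r(x_0)}u(t')+\frac{\Lambda t'}{R^{2s}}\tail(u_-;x_0,R,0,t')\right).
\]
\end{theorem}

We say that a number $h$ is \emph{attained} if there are a kernel satisfying \eqref{ell} and a solution $u\ge0$ of the relevant kind with
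\[
\sup_{B_r(x_0)}u(t)\ge h\inf_{B_r(x_0)}u(t')>0.
\]

\begin{theorem}[Optimality]\label{T4}
Consider the uniformly elliptic case. Let $\kappa$ be large in terms of $n$, $s$ and, where they occur, $\vartheta\in[1/2,1)$ and $\nu\in(0,1)$.
\begin{itemize}
\item[(i)] In Theorem \ref{T1}, $cH$ is attained if $r^{2s}\ge\Lambda\max\{t,t'\}$. If $t\le\vartheta t'$, then $c(n,s,\vartheta)H$ is attained for every $r>0$.
\item[(ii)] In Theorem \ref{T1}, $c(n,s,\nu)\kappa^{-\nu}H$ is attained whenever $t\le t'$ and $r^{2s}\ge\lambda t$.
\item[(iii)] For each value of $(t_1-t_0)/r^{2s}\in[0,2]$, the best constant in front of the infimum in Theorem \ref{T2} is at least $c\Lambda^{2+n/s}$.
\item[(iv)] In Theorem \ref{T3}, $cH_{\rm loc}\,e^{c\Lambda(t'-t)/r^{2s}}$ is attained for all $r$ and all $t\le t'$. For $R=4r$ the coefficient of the tail is optimal in the same sense.
\end{itemize}
\end{theorem}

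We do not determine the best constant for global solutions on small balls when $t>t'$, nor whether the factor $\kappa^{-\nu}$ in (ii) can be removed. We make no claim that the tail coefficients in Theorems \ref{T1} and \ref{T2} are optimal.

For second order equations, Moser \cite{Mo} showed that the parabolic Harnack constant on unit cylinders is at most $\exp(C(\Lambda+\lambda^{-1}))$, and this growth cannot be improved. The elliptic counterpart is the bound $\exp(C\sqrt\kappa)$ of Bombieri and Giusti \cite{BG}; see \cite{AADKM} for recent developments. Theorems \ref{T2} and \ref{T4} show that a power replaces the exponential for global solutions of nonlocal equations.

Parabolic Harnack inequalities for symmetric jump processes go back to Bass and Levin \cite{BL} and to Chen and Kumagai \cite{CK}. For time dependent kernels, Felsinger and Kassmann \cite{FK} proved a weak Harnack inequality. The full inequality is due to Str\"omqvist \cite{St} for global solutions and to Kassmann and Weidner \cite{KW} for local ones.

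The time lag has since been removed. For global solutions this was done by Bonforte, Sire and V\'azquez \cite{BSV} for the fractional heat equation, and by Liao and Weidner \cite{LW} for measurable kernels. For local solutions it was done by Prasad \cite{Pr} and by Cassanello, De Filippis and Stanko \cite{CDS}, who also treat nonlinear equations; see also Liao \cite{Li}. The qualitative content of Theorem \ref{T3} is therefore known. These results assume uniform ellipticity, and the dependence of their constants on it is not specified. To our knowledge, the degenerate case of Theorem \ref{T1} and the optimal constants are new. A sharp bound for one particular operator, the one dimensional half Laplacian, is given in \cite{DS}.

Several ideas in the proofs come from earlier work. Long jumps serve as a source of positivity in \cite{Si,KW,Pr,CDS}, and we isolate them by Meyer's decomposition \cite{Me}. Weighted $L^1$ estimates are used in \cite{BV,BSV,St,LW}, and our duality argument for them follows \cite{LW}. We also use Nash's smoothing estimate \cite{Na}, Moser's logarithmic test functions and De Giorgi's iteration. What makes the constants sharp is that $\lambda$ enters in only two places: in the smoothing estimate, and in the rate of a single jump.

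\subsection{Outline of the paper}
Section \ref{S2} introduces weak solutions and proves the estimates that do not involve $\lambda$. Section \ref{S3} contains a weak Harnack inequality, and Section \ref{S4} the upper bounds. We combine them in Section \ref{S5} to prove Theorems \ref{T1}--\ref{T3}. The examples for Theorem \ref{T4} are constructed in Section \ref{S6}.

\section{Preliminaries and tools}\label{S2}

\subsection{Weak solutions}
Let
\[
\E_t(u,\phi)=\frac12\iint(u(x)-u(y))(\phi(x)-\phi(y))K(x,y,t)\,dx\,dy.
\]

\begin{definition}\label{def}
A \emph{global solution} is a function $u\in C([0,T];L^2(\R^n))$ such that $\int_0^T\Lambda(t)\|u(t)\|_{H^s(\R^n)}^2dt<\infty$ and $\frac d{dt}\int u\phi\,dx+\E_t(u,\phi)=0$ for all $\phi\in H^s(\R^n)$.

If $\Lambda$ is constant, a \emph{supersolution} in $\Omega\times(0,T)$ is a function
\[
u\in C([0,T];L^2_{\rm loc}(\Omega))\cap L^2(0,T;H^s_{\rm loc}(\Omega))\cap L^1(0,T;L^1(\R^n,w\,dx))
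\]
such that $\int_0^T\big(-\int u\,\partial_t\phi\,dx+\E_t(u,\phi)\big)dt\ge0$ for all $0\le\phi\in C_c^\infty(\Omega\times(0,T))$. We call $u$ a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both.
\end{definition}

Testing with Lipschitz functions of $u$ is justified by the usual regularization in time. The statement $u\ge0$, with no set specified, means $u\ge0$ on all of $\R^n$.

\emph{Until the end of Section \ref{S4} we assume that $\Lambda\equiv1$ and $\inf\lambda>0$.} The value of $\inf\lambda$ enters no estimate. We recall some standard facts.

Let $D$ be a ball or $\R^n$. By Lions' theorem, each $f\in L^2(D)$ is the value at time $\sigma$ of a unique solution in $C([\sigma,T];L^2)\cap L^2(\sigma,T;H^s(\R^n))$ that vanishes outside $D$. We denote its value at time $t$ by $P^D_{\sigma,t}f$, and we omit $D$ if $D=\R^n$. These operators preserve positivity and are contractions on every $L^p(D)$. The adjoint of $P^D_{\sigma,t}$ is the corresponding operator for the time reversed kernel, so each estimate below also holds for the adjoint.

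Nash's inequality gives
\[
\frac d{dt}\|P^D_{\sigma,t}f\|_2^2\le-c\lambda(t)\|P^D_{\sigma,t}f\|_2^{2+4s/n}\|f\|_1^{-4s/n},
\]
and hence an $L^1$--$L^2$ bound. By duality, splitting $(\sigma,t)$ so that $\int\lambda$ is halved, we get
\begin{equation}\label{nash}
\|P^D_{\sigma,t}f\|_\infty\le C\Big(\int_\sigma^t\lambda\Big)^{-\frac n{2s}}\|f\|_{L^1(D)}.
\end{equation}

Finally, let $D$ be a ball. Suppose that $u\ge0$ and that $\partial_tu+\L u\ge F(t)$ in a neighbourhood of $\overline D$, where $F\in L^1(\sigma,t)$. The comparison principle and Duhamel's formula give
\begin{equation}\label{comp}
u(t)\ge P^D_{\sigma,t}u(\sigma)+\int_\sigma^tF(\tau)P^D_{\tau,t}1\,d\tau\qquad\text{in }D.
\end{equation}

\subsection{Persistence of positivity}
The next lemma is familiar with a constant that depends on $\lambda$; see for instance \cite{Pr}. We need it without this dependence, so no Sobolev inequality is available. The gain in the iteration comes instead from the fact that the cutoff error involves only pairs of points that \emph{both} lie in the sublevel set.

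\begin{lemma}\label{pers}
Let $u\ge0$ be a supersolution in $B_\rho(z)\times(\sigma,t)$ with $u(\sigma)\ge1$ in $B_\rho(z)$. Then
\[
u(t)\ge e^{-C(\tau+\sqrt\tau)}\quad\text{in }B_{\rho/2}(z),\qquad\text{where }\tau=(t-\sigma)\rho^{-2s}.
\]
\end{lemma}

\begin{proof}
By scaling we may take the ball to be $B_2$ and the time interval to be $(0,\tau)$. Adding a small constant, we may assume that $\inf u>0$. For $\gamma\ge1$ to be chosen, set
\begin{gather*}
b=\gamma(\tau+\sqrt\tau),\qquad r_j=1+2^{-j},\qquad\theta_j=e^{-b(1-2^{-j})},\\
E_j(t)=\{x\in B_{r_j}:e^{\gamma t}u(x,t)<\theta_j\},\qquad m_j=\sup_{0\le t\le\tau}|E_j(t)|.
\end{gather*}
Let $\beta=\min\{1,(2-2s)/n\}$ and $M=\max\{n+3,4/\beta\}$. We prove by induction that
\begin{equation}\label{ind}
m_j\le|B_2|2^{-Mj}
\end{equation}
if $\gamma=\gamma(n,s)$ is large. This gives $u(\tau)\ge e^{-\gamma\tau-b}$ in $B_1$, which is the claim.

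The case $j=0$ is trivial. Assume \eqref{ind} up to the index $j$. The function $v=e^{\gamma t}u/\theta_j$ satisfies $\partial_tv+\L v\ge\gamma v$, and $v(0)\ge1$ in $B_2$. Let $\eta$ be a cutoff function with $\eta=1$ in $B_{r_{j+1}}$, $\supp\eta\subset B_{(r_j+r_{j+1})/2}$ and $|\nabla\eta|\le C2^j$. Put
\[
\psi(X)=(X^{-1}-1)_+,\qquad\Psi(X)=\int_X^1\psi.
\]
Testing with $\eta^2\psi(v)$ gives
\begin{equation}\label{test}
\frac d{dt}\int\eta^2\Psi(v)\,dx\le\E_t(v,\eta^2\psi(v))-\gamma\int\eta^2(1-v)_+\,dx.
\end{equation}
Write $X=v(x)$, $Y=v(y)$ and
\[
G=(X-Y)\big(\eta(x)^2\psi(X)-\eta(y)^2\psi(Y)\big).
\]

First let $x,y\in B_{r_j}$. By symmetry we may assume $X>Y$. If $X\ge1$, then $G\le0$. If $X<1$, we maximize the quadratic form in $\eta(x),\eta(y)$ with their difference fixed, and find
\[
G\le\frac{X-Y}{1/\psi(X)-1/\psi(Y)}(\eta(x)-\eta(y))^2\le(\eta(x)-\eta(y))^2.
\]
Here we used that $(1/\psi)'\ge1$ on $(0,1)$. These pairs therefore contribute to $\E_t$ at most
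\[
C4^j\iint_{E_j(t)\times E_j(t)}|x-y|^{2-n-2s}\,dx\,dy\le C4^jm_j^{1+\beta}.
\]

Next let $x\in\supp\eta$ and $y\notin B_{r_j}$. Then $G\le\eta(x)^2(1-X)_+1_{\{Y<1\}}$. If $y\in B_{r_i}\setminus B_{r_{i+1}}$ with $i<j$, then $|x-y|\ge2^{-i-3}$, and $Y<1$ implies $y\in E_i(t)$. Hence, by the induction hypothesis,
\[
\int_{\{y\notin B_{r_j}:\,Y<1\}}k(x,y)\,dy\le C+C\sum_{i<j}2^{(n+2s)i}m_i\le C_1(n,s).
\]
If $\gamma\ge C_1$, these pairs are absorbed by the last term in \eqref{test}.

It follows that $\int\eta^2\Psi(v(t))\,dx\le C\tau4^jm_j^{1+\beta}$ for all $t\le\tau$. On $E_{j+1}(t)$ we have $v<\exp(-b2^{-j-1})$. Since $\Psi(e^{-W})=W-1+e^{-W}\ge\frac13\min\{W,W^2\}$ for $W\ge0$, on this set
\[
\Psi(v)\ge c4^{-j}\min\{b,b^2\}\ge c4^{-j}\gamma\tau.
\]
Thus $m_{j+1}\le C\gamma^{-1}16^jm_j^{1+\beta}$. As $M\beta\ge4$, this yields \eqref{ind} for $j+1$ if $\gamma$ is large.
\end{proof}

\subsection{Estimation of tails}

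\begin{lemma}\label{step}
Let $v\ge0$ be a subsolution in $B_{3\rho}(z)\times(\sigma,t)$, with $v\le S$ there and $t-\sigma\le\rho^{2s}$. Let $D=B_{2\rho}(z)$. Then, in $B_\rho(z)$,
\[
v(t)\le P^D_{\sigma,t}v(\sigma)+C\Big(\frac{t-\sigma}{\rho^{2s}}\Big)^{\frac12}S+C\int_\sigma^t\int_{|y-z|>3\rho}v(y,\tau)k(y,z)\,dy\,d\tau.
\]
\end{lemma}

\begin{proof}
The function $h=S-v1_{B_{3\rho}(z)}$ is nonnegative. In $B_{5\rho/2}(z)$ it satisfies
\[
\partial_th+\L h\ge-C\int_{|y-z|>3\rho}v(y,\cdot)k(y,z)\,dy.
\]
Apply \eqref{comp} to $h$, and bound $1-P^D_{\sigma,t}1$ in $B_\rho(z)$ by Lemma \ref{pers}.
\end{proof}

\begin{lemma}\label{weight}
If $0\le t-\sigma\le1$, then $cw\le P_{\sigma,t}w\le Cw$. The same holds for every translate of $w$. Consequently, for $0\le f\in L^2(\R^n)$,
\begin{equation}\label{L1}
c\int fw\,dx\le\int(P_{\sigma,t}f)\,w\,dx\le C\int fw\,dx.
\end{equation}
\end{lemma}

\begin{proof}
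The lower bound follows from Lemma \ref{pers}, applied on balls of radius one. For the upper bound let $\tau_0,\delta\in(0,1)$ and
\[
\Gamma=\sup_{\sigma\le t\le\sigma+\tau_0}\Big\|\frac{P_{\sigma,t}w}{w+\delta}\Big\|_\infty<\infty.
\]
We have $\int_{|y-z|>3}w(y)k(y,z)\,dy\le Cw(z)$. So Lemma \ref{step} with $\rho=1$ gives, for $t\le\sigma+\tau_0$,
\[
P_{\sigma,t}w\le Cw(z)+C\sqrt{\tau_0}\,\Gamma\,(w(z)+\delta)\quad\text{in }B_1(z).
\]
Hence $\Gamma\le C+\Gamma/2$ if $\tau_0=\tau_0(n,s)$ is small. Let $\delta\to0$, and iterate the resulting bound over at most $1+1/\tau_0$ time intervals. Finally, \eqref{L1} is the pointwise estimate for the adjoint, integrated against $f$.
\end{proof}

\section{Weak Harnack inequality}\label{S3}

\begin{proposition}\label{weak}
Let $u\ge0$ be a supersolution in $B_{7/2}\times(0,t')$, and set $M(\sigma)=\int u(\sigma)w\,dx$. Then
\begin{equation}\label{wh1}
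\inf_{B_1}u(t')\ge c\int_0^{t'}e^{-C(t'-\sigma)}\lambda(\sigma)M(\sigma)\,d\sigma.
\end{equation}
Moreover, for $0\le\sigma\le\sigma'\le t'$,
\begin{equation}\label{wh2}
M(\sigma')\ge ce^{-C(\sigma'-\sigma)}\int_{B_2}u(\sigma)\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Let $D=B_3$. Lemma \ref{pers}, applied in the balls $B_1(z)$ with $z\in B_2$, shows that
\begin{equation}\label{surv}
P^D_{\sigma,\sigma'}1\ge ce^{-C(\sigma'-\sigma)}\quad\text{in }B_2.
\end{equation}
By \eqref{comp}, $\int_Du(\sigma')\,dx\ge\int_Du(\sigma)\,(P^D_{\sigma,\sigma'})^*1\,dx$. So \eqref{wh2} follows from \eqref{surv} for the adjoint.

To prove \eqref{wh1}, let $k_1=\frac12\min\{1,k\}$ and $c_1=\int k_1(x,y)\,dy$. The kernel $K'=K-\lambda(t)k_1$ satisfies $\frac12\lambda(t)k\le K'\le k$. Let $\L'$ be its operator. In $B_{7/2}$ we have
\[
\partial_tu+\L'u+c_1\lambda(t)u\ge\lambda(t)\int k_1(x,y)u(y,t)\,dy\ge c\lambda(t)M(t).
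\]
Thus $v=e^{c_1a(t)}u$ satisfies $\partial_tv+\L'v\ge ce^{c_1a(t)}\lambda(t)M(t)$. Now apply \eqref{comp} and \eqref{surv} for the kernel $K'$, and use $a(t')-a(\sigma)\le t'-\sigma$.
\end{proof}

\section{Local boundedness}\label{S4}

For global solutions the lower ellipticity bound is needed only through its integral. By \eqref{nash}, $P_{\sigma,t}$ has a bounded kernel $p(x,t;y,\sigma)\ge0$.

\begin{proposition}\label{kernel}
If $0<t-\sigma\le1$, then for almost all $x,y$,
\[
p(x,t;y,\sigma)\le C\Big(\int_\sigma^t\lambda\Big)^{-\frac n{2s}}w(x-y).
\]
\end{proposition}

\begin{proof}
For $b\ge0$, let $(*)_b$ be the statement that the estimate holds for all such $\sigma,t$ with $(1+|x-y|)^{-b}$ in place of $w(x-y)$. By \eqref{nash}, $(*)_0$ is true.

Assume $(*)_b$. Set $\alpha=\int_\sigma^t\lambda$, and choose $\tau$ with $\int_\sigma^\tau\lambda=\alpha/2$. In the identity
\[
p(x,t;y,\sigma)=\int p(x,t;z,\tau)\,p(z,\tau;y,\sigma)\,dz
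\]
consider first the region $|z-y|\le|z-x|$. There $1+|x-z|\ge c(1+|x-y|+|z-y|)$. We bound the second factor by $(*)_b$. For the first factor, Lemma \ref{weight} gives $\int_Qp(x,t;z,\tau)\,dz\le Cw(x-z_Q)$ for each unit cube $Q$ with centre $z_Q$. Summing over the cubes of a grid that meet the region, we find that it contributes at most
\[
C\alpha^{-\frac n{2s}}\int_{\R^n}\frac{d\xi}{(1+|x-y|+|\xi|)^{n+2s}(1+|\xi|)^b}\le C\alpha^{-\frac n{2s}}(1+|x-y|)^{-b'}.
\]
Here $b'=b+s$ if $b\le n$, and $b'=n+2s$ if $b>n$. The other region is treated in the same way, with Lemma \ref{weight} for the adjoint. So $(*)_{b'}$ holds, and finitely many steps lead to $(*)_{n+2s}$.
\end{proof}

In the next proof we use, in a purely qualitative way, that subsolutions of uniformly elliptic equations are locally bounded from above. See \cite{KW} and \cite[Section 3]{LW}.

\begin{proposition}\label{bdd}
Let $\lambda$ be constant, and let $v\ge0$ be a subsolution in $B_3\times(0,T)$. For $0<t<T$ and $t_*=\min\{t,1\}$,
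\[
\sup_{B_1}v(t)\le C(\lambda t_*)^{-\frac n{2s}}\fint_{t-t_*}^t\int_{B_2}v\,dx\,d\sigma+C\int_{t-t_*}^t\int_{\R^n}vw\,dx\,d\sigma.
\]
\end{proposition}

\begin{proof}
Let $X$ be the sum of the two terms on the right, with $C=1$. For a small $\delta=\delta(n,s)$ set
\[
r_j=2-2^{-j},\qquad\rho_j=2^{-j-3},\qquad\tau_j=\delta t_*\rho_j^{2s},\qquad t_j=t-\sum_{i<j}\tau_i.
\]
Then $t_j\ge t-t_*/2$, so the numbers $S_j=\sup_{t_j\le\sigma\le t}\sup_{B_{r_j}}v(\sigma)$ form a bounded sequence.

Let $z\in B_{r_j}$, $\sigma\in[t_j,t]$ and $\tau\in(\tau_j/2,\tau_j)$. Lemma \ref{step} on $(\sigma-\tau,\sigma)$ and \eqref{nash} give, in $B_{\rho_j}(z)$,
\[
v(\sigma)\le C(\lambda\tau_j)^{-\frac n{2s}}\int_{B_2}v(\sigma-\tau)\,dx+C\sqrt\delta\,S_{j+1}+C\rho_j^{-n-2s}X.
\]
We average over $\tau$ and fix $\delta$ so that $C\sqrt\delta\le2^{-n-3}$. This yields
\[
S_j\le2^{-n-3}S_{j+1}+C2^{(n+2s)j}X.
\]
Iterating, we obtain $S_0\le CX$.
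\end{proof}

\section{The Harnack inequality}\label{S5}

\subsection*{Proof of Theorem \ref{T1}}
We change variables to $(x-x_0)/\rho$ and $A(t)/\rho^{2s}$. The statement is invariant under this change. So we may assume that $x_0=0$, $\rho=1$, $\Lambda\equiv1$ and $r,t,t'\le1$.

Suppose first that $\inf\lambda>0$. Then $u(\sigma)=u^+(\sigma)-u^-(\sigma)$, where $u^\pm(\sigma)=P_{0,\sigma}(u_\pm(0))\ge0$. Let $M_\pm=\int u_\pm(0)w\,dx$. Proposition \ref{kernel} gives the upper bound, and \eqref{wh1} together with \eqref{L1} gives the lower bound, in
\begin{equation}\label{two}
c\,a(\sigma)M_\pm\le u^\pm(\sigma)\le Ca(\sigma)^{-\frac n{2s}}M_\pm\qquad\text{in }B_1,\quad0<\sigma\le1.
\end{equation}
Hence $\sup_{B_r}u(t)\le Ca(t)^{-n/2s}M_+$ and
\[
c\,a(t')M_+\le\inf_{B_r}u(t')+Ca(t')^{-\frac n{2s}}M_-.
\]
These two inequalities give the theorem.

In general, let $K_\delta=(1-\delta)K+\delta k$, so that $\max\{\lambda,\delta\}k\le K_\delta\le k$. Let $u_\delta$ be the solution for $K_\delta$ with initial value $u(0)$. Test the difference of the two equations with $u_\delta-u$. Since $|K_\delta-K|\le\delta k\le K_\delta$, Young's inequality gives
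\[
\|u_\delta(\sigma)-u(\sigma)\|_2^2\le C\delta\int_0^\sigma\|u\|_{H^s(\R^n)}^2\,d\tau.
\]
The estimate holds for $u_\delta$ with the original function $a$, and it passes to the limit as $\delta\to0$. \qed

\subsection*{Proof of Theorem \ref{T2}}
By scaling let $r=1$. We apply Theorem \ref{T1} with an initial time $\sigma$ in the interval $\big(t_0-1,\,t_0-\frac12(1+2^{-2s})\big)$. If $t$ and $t'$ are times in the two cylinders, then $t-\sigma$ and $t'-\sigma$ lie in $[c,3]$. Thus $\rho^{2s}\le4\Lambda$, and both values of $a$ are at least $c/\Lambda$. Therefore
\[
\sup_{B_{1/2}(x_0)}u(t)\le C\Lambda^{2+\frac ns}\Big(\inf_{B_{1/2}(x_0)}u(t')+\Lambda^{1+\frac ns}\int_{\R^n\setminus B_R(x_0)}u_-(y,\sigma)k(y,x_0)\,dy\Big).
\]
Averaging over $\sigma$ completes the proof. \qed

\subsection*{Proof of Theorem \ref{T3}}
By scaling let $x_0=0$ and $r=\Lambda=1$, so that $\lambda=1/\kappa$. Put $t_*=\min\{t,1\}$ and $t'_*=\min\{t',1\}$. In $B_{7/2}$ we have
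\[
0\ge\partial_tu_++\L u_+=-\int u_-(y,\cdot)K\,dy\ge-C_0\int_{|y|>R}u_-(y,\cdot)k(y,0)\,dy.
\]
Hence $u_+$ is a subsolution there, and
\[
\tilde u(x,\sigma)=u_+(x,\sigma)+C_0\int_0^\sigma\int_{|y|>R}u_-(y,\tau)k(y,0)\,dy\,d\tau
\]
is a nonnegative supersolution. Let $I=e^{C(t'-t)}\inf_{B_1}\tilde u(t')$ with $C$ large. By \eqref{wh1},
\begin{equation}\label{A}
\int_{t-t_*}^t\int\tilde uw\,dx\,d\sigma\le C\kappa I.
\end{equation}
For $\sigma\in(t-t_*,t)$ we insert \eqref{wh2}, with $\sigma'\in(t,t')$, into \eqref{wh1}. This gives $(t'-t)\int_{B_2}\tilde u(\sigma)\,dx\le C\kappa I$. Combining it with \eqref{A} and using $t_*+t'-t\ge t_*'$, we get
\[
\fint_{t-t_*}^t\int_{B_2}\tilde u\,dx\,d\sigma\le\frac{C\kappa}{t'_*}\,I.
\]
Since $u_+\le\tilde u$, Proposition \ref{bdd} now yields
\[
\sup_{B_1}u(t)\le C\Big(\frac\kappa{t_*}\Big)^{\frac n{2s}}\frac\kappa{t_*'}\,I\le CH_{\rm loc}\,I.
\]
This is the assertion. \qed

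\section{Optimality of the constants}\label{S6}

We take $x_0=0$ throughout. Let $p_\theta$ be the heat kernel of $\D$ at time $\theta$, and let $\Phi(x)=(1+|x|^2)^{-(n+2s)/2}$. We use the known estimates
\begin{equation}\label{hk}
p_\theta(x)\asymp\frac\theta{(\theta^{1/2s}+|x|)^{n+2s}},\qquad|\partial_\theta p_\theta|\le\frac C\theta\,p_\theta,\qquad|\D\Phi|\le C\Phi.
\end{equation}
See \cite{BlG,BSV} for the first two and \cite{BV} for the third. We also use the elementary bound $|\D U|\le C\|U\|_{C^2}\,w$ for $U\in C_c^2(B_{12})$.

\subsection{Local solutions}
Let $E=B_1(10e_1)$ and $V(x)=\int_Ek(x,y)\,dy$. Then $c_0\le V\le C$ in $B_4$. A kernel that is large between $B_4$ and $E$ acts in $B_4$ as an absorption term.

\begin{proof}[Proof of Theorem \ref{T4} (iv)]
By scaling let $r=\lambda=1$ and $\Lambda=\kappa$. For a constant $L\ge1$ and $\kappa\ge L$, set
\[
\theta(\sigma)=\min\{t+\sigma,L/\kappa\},\qquad U(x,\sigma)=p_{\theta(\sigma)}(x)1_{B_5}(x).
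\]
In $B_4$ we have
\[
\partial_\sigma U+\D U=(\theta'-1)\partial_\theta p_\theta+\int_{|y|>5}p_\theta(y)k(x,y)\,dy.
\]
The first term vanishes unless $\theta=L/\kappa$, and the second is at most $C\theta\le CU$. By \eqref{hk} we can therefore fix $L=L(n,s)$ so that, for large $\kappa$,
\[
|\partial_\sigma U+\D U|\le\mu U\quad\text{in }B_4,\qquad\text{where }\mu=c_0\kappa/4.
\]
Then $u=e^{-\mu\sigma}U$ solves $\partial_\sigma u+\D u+Wu=0$ in $B_4$, with a potential $0\le W\le2\mu$.

Let $K=(1+W(x,\sigma)/V(x))k$ for $(x,y)\in B_4\times E$, extend it symmetrically, and let $K=k$ elsewhere. Then $k\le K\le\kappa k$. Since $u=0$ in $E$, $u$ solves \eqref{eq} in $B_4$. By \eqref{hk},
\[
\frac{\sup_{B_1}u(t)}{\inf_{B_1}u(t')}\ge\frac{ce^{\mu(t'-t)}}{\theta(t)^{n/2s}\,\theta(t')}\ge cH_{\rm loc}\,e^{\mu(t'-t)}.
\]

For the tail coefficient we modify $u$ on a short interval $(t'-h,t')$, with $h<t'-t$ if $t<t'$. Let $m=\inf_{B_5}u(t')$, which is comparable to $\inf_{B_1}u(t')$. Choose $\zeta\in C_c^\infty(B_1\setminus\overline B_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on some ball. Put
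\[
\chi=\zeta u(t')+(1-\zeta)m/2.
\]
In $B_5$ we have $\chi\asymp m$ and $\chi\le u(t')$.

On $(t'-h,t')$ define $\hat u$ as follows. In $B_5$ it is the linear interpolation in time between $u(t'-h)$ and $u(t')-\chi$. In $E$ it equals $-b/h$, where $b=C_1m/\kappa$, and elsewhere it is zero. If $K=g(x,\sigma)k$ on $B_4\times E$, the equation in $B_4$ reads
\[
\partial_\sigma\hat u+\D(\hat u1_{B_5})+(g-1)V\hat u+gVb/h=0.
\]
This determines $g$, and $g\to\chi/(bV)$ uniformly as $h\to0$. Hence $1\le g\le\kappa$ if $C_1$ is large, $\kappa$ is large and $h$ is small. We let $\hat u=u$ before time $t'-h$, and continue it after $t'$ by $P^{B_4}$.

Now $\hat u\ge0$ in $B_4$, $\inf_{B_1}\hat u(t')=0$ and $\sup_{B_1}\hat u(t)\ge\frac12u(0,t)$. The tail term in the bracket of Theorem \ref{T3} is at most $C\kappa b\le Cm$. So the same lower bound holds for its coefficient.
\end{proof}

\begin{remark}\label{fail}
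Let $\Lambda=1$, and let $\lambda=0$ on $(1,2)$ and $\lambda=1$ otherwise. Take $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1=\phi(0)$. Let $u=0$ up to time $1$. On $(1,2)$ let $K=\phi(x)k$ on $B_1\times E$, extended symmetrically and zero elsewhere. Let $u=1$ in $E$ and $u=(1-e^{-(t-1)\phi V})1_{B_1}$ outside $E$. Afterwards continue $u$ by $P^{B_4}$.

Then $u\ge0$ is a solution in $B_4$, and $\sup_{B_1}u(2)\ge c$. But \eqref{nash} gives $u(t')\le C(t'-2)^{-n/2s}|\supp\phi|$ for $t'>2$. So local solutions satisfy no Harnack inequality under the hypotheses of Theorem \ref{T1}, whatever the time lag.
\end{remark}

\subsection{Moving heat out of a ball}
For global solutions, absorption has to be imitated by transport. We scale so that $\Lambda-\lambda=1$, write $\e=\lambda=1/(\kappa-1)$, and use kernels
\[
K=\e k+J,\qquad0\le J\le k,
\]
with $J$ bounded and symmetric. Thus $\L=\e\D+\L_J$.

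A \emph{barrier} for $J$ is a function $U\ge0$ that is $C_c^2$ in space, piecewise $C^1$ in time with upward jumps only, and satisfies $\partial_tU+\L_JU\ge0$. If $f$ is a global solution, testing with $(f-U)_+$ shows that
\begin{equation}\label{bar}
\|(f-U)_+(t)\|_2\le\|(f-U)_+(0)\|_2+\e\int_0^t\|\D U\|_2\,d\sigma.
\end{equation}
More generally, if $(\partial_t+\L)U\ge-F$, the same holds with last term $\int_0^t\|F\|_2\,d\sigma$.

\begin{lemma}\label{move}
For each integer $N\ge1$ there is $C_N=C_N(n,s)$ with the following property. Let $C_Nd\le\ell$, $|z|\le10d$ and $\tau\ge C_N\ell^{2s}\log(\ell/d)$. Set $O=B_{4d}(z)\cup B_{2\ell}(10\ell e_1)$. Then there is a kernel $J$ on $(0,\tau)$, supported in $O\times O$, with $0\le J\le k$ and $\int J\,dy\le\ell^{-2s}$, such that the following holds.

For every $0\le Z\in C_c^2(B_{2d}(z))$ there is a barrier $U$ for $J$, supported in $O$, with $U(0)=Z$ and
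\[
U\le C_N\|Z\|_\infty,\qquad|\nabla^2U|\le\|\nabla^2Z\|_\infty+C_Nd^{-2}\|Z\|_\infty.
\]
Moreover $U(\tau)=Z'+Z''$, where $Z'$ is supported in $B_{2\ell}(10\ell e_1)$, $Z''$ is supported in $B_{4d}(z)$, and
\begin{gather*}
\int Z'\le\Big(1+C_N\frac d\ell\Big)\int Z,\qquad Z'+d^2|\nabla^2Z'|\le C_N\ell^{-n}\int Z,\\
Z''\le C_N\Big(\frac d\ell\Big)^N\|Z\|_\infty.
\end{gather*}
\end{lemma}

\begin{proof}
Constants may depend on $N$ here. We couple the ball to $N$ large reservoirs, one after another. Let $R_1,\dots,R_N\subset B_\ell(10\ell e_1)$ be balls of radius $\ell/(10N)$ whose doubles are disjoint, and let $|R|$ be their volume. Let $D_j=B_{(2+(j-1)/N)d}(z)$.

Choose smooth functions $0\le\phi_j,\psi_j\le1$ with second derivatives bounded by $Cd^{-2}$, such that
\begin{itemize}
\item $\phi_j=1$ in $D_j$ and $\supp\phi_j\subset D_{j+1}$;
\item $\psi_j=1$ in $R_j$ and $\psi_j=0$ outside the $d$-neighbourhood of $R_j$.
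\end{itemize}

Divide $(0,\tau)$ into $N$ equal steps. During step $j$ let
\[
J=\frac\mu{|R|}\big(1_{D_j\times R_j}+1_{R_j\times D_j}\big),\qquad\mu=c\ell^{-2s}.
\]
For small $c$, $J$ has the stated bounds. For large $C_N$ we have $e^{-\mu\tau/N}\le d/\ell$. Define
\[
Z_1=Z,\qquad\beta_j=|R|^{-1}\int Z_j,\qquad Z_{j+1}=e^{-\mu\tau/N}Z_j+\beta_j\phi_j.
\]
Then $Z_j$ is supported in $D_j$. At time $\sigma$ after the start of step $j$, put
\[
U=e^{-\mu\sigma}Z_j+(1-e^{-\mu\sigma})\beta_j(\phi_j+\psi_j)+\sum_{i<j}\beta_i\psi_i.
\]
At the end of the step, let $U$ jump up to $Z_{j+1}+\sum_{i\le j}\beta_i\psi_i$.

The functions $\phi_j+\psi_j$ and $\psi_i$, $i<j$, are constant on $D_j\cup R_j$, so $\L_J$ annihilates them. Also $\L_JZ_j=\mu Z_j-\mu\beta_j1_{R_j}$. Hence
\[
\partial_\sigma U+\L_JU=\mu e^{-\mu\sigma}\beta_j(\phi_j+\psi_j-1_{R_j})\ge0.
\]
Since $|D_{j+1}|/|R|\le Cd/\ell$, both $\int Z_j$ and $\|Z_j\|_\infty$ are multiplied by at most $Cd/\ell$ in each step. Finally, $\int\psi_j\le(1+Cd/\ell)|R|$. All assertions follow with $Z'=\sum_j\beta_j\psi_j$ and $Z''=Z_{N+1}$.
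\end{proof}

\subsection{Global solutions with a time lag}
We move almost all the heat of $p_\e$ into a half space.

\begin{proposition}\label{casc}
For small $\e$ there is a kernel $0\le J\le k$ on $(0,1)$ such that the global solution $f$ with $f(0)=p_\e$ satisfies
\[
\int f(x,1)f(-x,1)\,dx\le C\e.
\]
\end{proposition}

\begin{proof}
Let $\omega=1/(4(n+4))$. Fix $N$ with $N/2-n\ge1/\omega$, and then a small $d_*=d_*(n,s)$. Define $d_0<\dots<d_m=d_*$ by $d_{i+1}=\sqrt{d_i}$, where $m$ is chosen so that $\e^{2\omega}\le d_0\le\e^\omega$.

\emph{Step 1.} Let $B=B_{d_0}$ and $\mu=cd_0^{-2s}$. For a time $d_0^s$ we take $J=\mu|B|^{-1}1_{B\times B}$. Let $Z_0$ be $|B|^{-1}$ times a standard cutoff function that equals $1$ in $B$ and is supported in $B_{2d_0}$. The function
\[
U=e^{-\mu t}p_{\e(1+t)}+(1-e^{-\mu t})Z_0
\]
satisfies $U(0)=p_\e$ and
\[
(\partial_t+\L)U\ge-\mu p_{\e(1+t)}1_{\R^n\setminus B}-\e|\D Z_0|.
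\]
By \eqref{hk}, the right side has $L^2$ norm at most $C\e d_0^{-n-4}\le C\sqrt\e$. At the final time $e^{-\mu t}=\exp(-cd_0^{-s})$, which is smaller than any power of $\e$ as $\e\to0$. So at that time $\|(f-Z_0)_+\|_2\le C\sqrt\e$.

\emph{Step 2.} For $i=0,\dots,m-1$ in turn, apply Lemma \ref{move} with
\[
d=d_i,\qquad\ell=d_{i+1},\qquad\tau=\ell^s,\qquad Z=Z_i.
\]
We take $z=0$ if $i=0$ and $z=10de_1$ otherwise, and we set $Z_{i+1}=Z'$ and $Z_i''=Z''$. If $d_*$ is small, the lemma applies and the total time used is less than one. For the remaining time let $J=0$.

Since $\prod_i(1+C_Nd_{i+1})\le C$, we have $\int Z_i\le C$. Hence $Z_i\le Cd_i^{-n}$ and $Z_i''\le Cd_i^{1/\omega}$. The support of $Z_i''$ is disjoint from the sets $O$ of all later stages. So we obtain a barrier for the whole step by keeping each $Z_i''$ fixed from then on. This barrier is supported in $B_1$, and its $C^2$ norm is at most $Cd_0^{-n-2}$. By \eqref{bar},
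\[
\Big\|\Big(f(1)-Z_m-\sum_iZ_i''\Big)_+\Big\|_2\le C\sqrt\e.
\]

Take $0\le\chi\in C_c^\infty(B_5(10e_1))$ with $\chi=1$ in $B_4(10e_1)$, and set
\[
F(x)=C\sum_{i=1}^md_i^2\chi(x/d_i).
\]
The terms have disjoint supports, so $\|F\|_{C^2}\le C$ uniformly in $\e$. Now $Z_0''\le C\e$, $Z_i''\le Cd_i^2$ for $i\ge1$, and $Z_m\le Cd_*^{-n}$ with $d_*$ fixed. For a suitable constant in $F$ we conclude that
\begin{equation}\label{fF}
\|(f(1)-F)_+\|_2^2\le C\e.
\end{equation}

\emph{Step 3.} Let $G(x)=F(-x)$. It vanishes where $x_1>-5d_1$, while $J$ only connects points with $x_1>-4d_0$. Thus $\L_JG=0$. Since $\int f\le1$,
\[
\frac d{dt}\int fG\,dx=-\e\int f\,\D G\,dx\le C\e.
\]
In the same way $\int p_\e G\le G(0)+C\e=C\e$. Hence $\int f(1)G\le C\e$.

With $f=f(1)$ and $g(x)=f(-x,1)$ we have the pointwise inequality
\[
fg\le fG+Fg+(f-F)_+(g-G)_+.
\]
Integrate it and use \eqref{fF}.
\end{proof}

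\begin{proof}[Proof of Theorem \ref{T4} (i) and (iii)]
If $r^{2s}\ge\Lambda\max\{t,t'\}$, take $K=\lambda k$ and $u(\sigma)=p_{\lambda(\sigma+\min\{t,t'\})}$. Then $u(0,t)\ge c(\lambda t)^{-n/2s}$ and $\inf_{B_r}u(t')\le C\lambda t'r^{-n-2s}$. So $cH$ is attained.

Now let $t\le\vartheta t'$ and $r^{2s}\le\Lambda t'$. Constants may depend on $\vartheta$. Scale so that $\Lambda-\lambda=1$ and $(1-\vartheta)t'=3$. Then $H\le C(\e t)^{-n/2s}\e^{-1}$.

Up to time $t'-3$ let $J=0$ and $u(\sigma)=p_{\e(t+\sigma)}$. Thus $u(0,t)\ge c(\e t)^{-n/2s}$ and $u(t'-3)\le Cp_\e$. On the three remaining unit intervals we use, in this order:
\begin{itemize}
\item the kernel $J(x,y,\sigma)$ of Proposition \ref{casc};
\item the reflected and time reversed kernel $J(-x,-y,1-\sigma)$;
\item the kernel $J=0$.
\end{itemize}
Let $P$ be the evolution operator of the first interval, and let $Sf(x)=f(-x)$. The evolution operator of the second interval is $SP^*S$. For $|x|\le\e^{1/2s}$ we have $p_\e(x-y)\le Cp_\e(y)$. Therefore, for such $x$,
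\[
u(x,t')\le C\int p_\e\,SP^*SPp_\e\,dy=C\int(Pp_\e)(SPp_\e)\,dy\le C\e.
\]
This proves (i).

For (iii) take $t_0=2r^{2s}$, $t=t_0-(r/2)^{2s}$ and $t'=t_1$. Then $t\le(1-2^{-2s-1})t'$. Apply (i) on the ball $B_{r/2}$ with $\lambda=\Lambda^{-1}$, noting that $H\ge c\Lambda^{2+n/s}$. By continuity in $L^2$, the same lower bound holds for the quotient over the two cylinders.
\end{proof}

\subsection{Global solutions without a time lag}
Here the solution has to stay large at the origin while it becomes small nearby. We protect a shrinking core, and spread out the heat that leaves it.

\begin{proof}[Proof of Theorem \ref{T4} (ii)]
By (i) we may assume that $t\ge t'/2$ and $r^{2s}\le\Lambda t'$. Scale so that $\Lambda-\lambda=1$ and $t'=4$. Then $r\ge\e^{1/2s}$ and $H\le Ch/\e$, where $h=\e^{-n/2s}$. Constants may depend on $\nu$. Put
\[
q=\e^{\nu/(3n+8)},\qquad\ell_i=q^i,\qquad\tau_i=\ell_{i-1}^{2s},\qquad\delta_i=(\e\tau_i)^{1/2s}.
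\]
Fix integers $m$ and $N$, independent of $\e$, with $q^m\le\e^{1/2s}$ and $hq^N\le\e$.

The time interval $(0,4)$ ends with the stages $i=1,\dots,m$, of lengths $\tau_i$. Their total length is less than $2$. Before them, $J=0$ and $u(\sigma)=p_{\e(1+\sigma)}$. In the first half of stage $i$ let
\[
J=\mu|D|^{-1}1_{D\times D},\qquad D=B_{\ell_i}\setminus B_{\delta_i},\qquad\mu=c\ell_i^{-2s}.
\]
In the second half let $J$ be the time reversal of the kernel in Lemma \ref{move}, with $d=\ell_{i+1}$, $\ell=\ell_i$, $z=10de_1$ and $\tau=\tau_i/2$.

\emph{The core stays large.} During stage $i$, $u$ solves the equation with kernel $\e k$ in $B_{\delta_i}$, and $\e\tau_i\delta_i^{-2s}=1$. Applying Lemma \ref{pers} once in each stage, we get $u\ge ch$ in $B_{\delta_{m+1}}$ at all times. Also $u\le Ch$ everywhere, by the maximum principle.

\emph{An upper bound.} Let $\Phi_i=h\Phi(\cdot/\delta_i)$, so that $\Phi_i\le\Phi_{i-1}$. By \eqref{hk} and the choice of $q$,
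\[
\e|\D\Phi_i|\le C\Phi_i/\tau_i,\qquad\int\Phi_{i-1}\le Cq^{-2n}\ell_i^n,\qquad\Phi_{i-1}\le1\ \text{ outside }B_{\ell_{i+1}}.
\]
We claim that during stage $i$,
\begin{equation}\label{up}
u\le C(\Phi_{i-1}+q^{-2n-2}).
\end{equation}
This is true at the start of the first stage. Assume it at the start of stage $i$, and let $\sigma$ be the time elapsed since then. Consider
\[
W=C_1e^{C_2\sigma/\tau_i}\big(\Phi_i+e^{-\mu\min\{\sigma,\tau_i/2\}}\Phi_{i-1}\big)+C_3q^{-2n-2}(1+\sigma/\tau_i).
\]
In the first half of the stage we have, outside $B_{\delta_i}$,
\[
\L_J\Phi_{i-1}\ge\mu\Phi_{i-1}-C\mu q^{-2n},\qquad\L_J\Phi_i\ge-C\mu q^{-2n}.
\]
In the second half, $J$ only connects points outside $B_{\ell_{i+1}}$. So $\L_J\Phi_{i-1}$ and $\L_J\Phi_i$ are at least $-C\mu$.

As $\mu\tau_i=cq^{-2s}\le q^{-2}$, we can choose $C_1$, $C_2$ and then $C_3$ so that $W$ is a supersolution outside $B_{\delta_i}$, and $W\ge u$ initially and in $B_{\delta_i}$. By comparison, $u\le W$. This proves \eqref{up} during stage $i$. It also gives \eqref{up} at the start of stage $i+1$, because $he^{-\mu\tau_i/2}\le1$. In particular, during stage $i$,
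\begin{equation}\label{up2}
\int u\,(\ell_i+|x|)^{-n-2s}\,dx\le Cq^{-2n-2}\ell_i^{-2s}.
\end{equation}

\emph{The solution is small nearby.} Let $Z$ be a standard bump function of integral one, supported in $B_{2\ell_{m+1}}(10\ell_{m+1}e_1)\subset B_r$. We follow it backwards in time from $t'$. In the second half of each stage we use the barrier of Lemma \ref{move}, and at its end we split off $Z''$. In the first half we keep $Z'$ fixed; there $\L_JZ'=0$, because $Z'$ vanishes in $B_{\ell_i}$. Then $Z'$ is the datum for the preceding stage. Call the resulting function $U$.

During stage $i$, $U$ is supported in $B_{12\ell_i}$ and $U+\ell_i^2|\nabla^2U|\le Cq^{-n-4}\ell_i^{-n}$. By scaling,
\[
|\D U|\le Cq^{-n-4}(\ell_i+|x|)^{-n-2s}.
\]
Since $U$ is a barrier in reversed time, testing the equation for $u$ with it gives
\[
\int u(t')Z\,dx\le\int uZ'\,dx+\sum_{i=1}^m\int uZ''\,dx+\e\iint u\,|\D U|\,dx\,d\sigma.
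\]
The first term is taken at the start of the first stage, and each $Z''$ at the time when it is split off.

The first term is at most $C\e q^{-n-2s}$, by \eqref{hk}. The sum is at most $Chq^N\le C\e$. By \eqref{up2}, the last term is at most $C\e q^{-3n-8}$. Therefore $\inf_{B_r}u(t')\le C\e^{1-\nu}$, while $\sup_{B_r}u(t)\ge ch$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AADKM} S. Armstrong, B. Avelin, C. De Filippis, T. Kuusi and G. Mingione, \emph{Coarse-grained ellipticity and De Giorgi--Nash--Moser theory}, arXiv:2601.05690.
\bibitem{BL} R. F. Bass and D. A. Levin, \emph{Transition probabilities for symmetric jump processes}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{BlG} R. M. Blumenthal and R. K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. 95 (1960).
\bibitem{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972).
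\bibitem{BSV} M. Bonforte, Y. Sire and J. L. V\'azquez, \emph{Optimal existence and uniqueness theory for the fractional heat equation}, Nonlinear Anal. 153 (2017).
\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. 250 (2014).
\bibitem{CDS} F. M. Cassanello, F. De Filippis and C. Stanko, \emph{No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations}, arXiv:2611.39914.
\bibitem{CK} Z.-Q. Chen and T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003).
\bibitem{DS} M. Dembny and M. Sier\.z\k{e}ga, \emph{A sharp Harnack bound for a nonlocal heat equation}, arXiv:2303.08186.
\bibitem{FK} M. Felsinger and M. Kassmann, \emph{Local regularity for parabolic nonlocal operators}, Comm. Partial Differential Equations 38 (2013).
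\bibitem{KW} M. Kassmann and M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. 173 (2024).
\bibitem{Li} N. Liao, \emph{Nonlocal intrinsic Harnack estimates}, arXiv:2609.17400.
\bibitem{LW} N. Liao and M. Weidner, \emph{Time-insensitive nonlocal parabolic Harnack estimates}, Proc. Lond. Math. Soc. 130 (2025).
\bibitem{Me} P.-A. Meyer, \emph{Renaissance, recollements, m\'elanges, ralentissement de processus de Markov}, Ann. Inst. Fourier 25 (1975).
\bibitem{Mo} J. Moser, \emph{On a pointwise estimate for parabolic differential equations}, Comm. Pure Appl. Math. 24 (1971).
\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{Pr} H. Prasad, \emph{Harnack inequality for parabolic fractional $p$-Laplace equations}, arXiv:2609.15694.
\bibitem{Si} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011).
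\bibitem{St} M. Str\"omqvist, \emph{Harnack's inequality for parabolic nonlocal equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019); arXiv:1802.07649.
\end{thebibliography}

\end{document}
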